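```latex
\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A non-local spectral asymptotic formula]{A non-local spectral asymptotic formula for commutators of Dunkl multipliers}
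\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(P)$ be a smooth homogeneous Dunkl multiplier of order $\epsilon\in[0,1)$ on $\R^d$, for instance a Dunkl--Riesz transform. The root system and the non-negative multiplicity are arbitrary. For $q=d/(1-\epsilon)>1$, we characterise the symbols $f$ for which $[m(P),M_f]$ lies in a Schatten class or in the critical weak Schatten class $\cL_{q,\infty}$, and we prove a Weyl type formula for every commutator in the latter class. The coefficient is not local. It is given by a matrix-valued deformation of the Poisson bracket, whose off-diagonal entries contain difference quotients of $f$ across the mirrors. The same mechanism gives a Weyl law for the Dunkl--Hilbert transform which has no classical counterpart. The formula of Fan, Li, Sukochev and Zanin for Bessel--Riesz commutators is the even part of the case of one reflection.
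\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Background and main results}
The decay of the singular values of a commutator $[T,M_f]$, where $M_f$ is multiplication by $f$, measures the smoothness of $f$. For a Riesz transform $T$ on $\R^d$, $d\geq2$, this is well understood. Janson and Wolff \cite{JW} proved that the Schatten class $\cL_p$ corresponds to a Besov space if $p>d$, and to the constants if $p\leq d$. The weak class $\cL_{d,\infty}$ corresponds to the Sobolev space $\dot W^{1,d}$ \cite{RS,CST,LMSZ,Frank}. Frank, Sukochev and Zanin found the exact asymptotics of the singular values for all $f\in\dot W^{1,d}$ \cite{FSZ1}, and then treated fractional powers of the Laplacian \cite{FSZ2}. The first of these formulae refines Connes' trace formula \cite{Connes}, which recovers $\int|\nabla f|^d$ from the quantised differential of $f$.

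This programme has since been carried to other geometries. There is a trace formula on the Heisenberg groups \cite{FLMSZ}, and a Weyl law for operator-valued symbols \cite{MXZ}. For the Bessel operator on a half-space, Schatten estimates were proved in \cite{FLLX}. Fan, Li, Sukochev and Zanin \cite{FLSZ} then obtained the endpoint characterisation and the Weyl law for bounded symbols, answering a question of Frank. For Calder\'on--Zygmund operators on metric spaces, Hyt\"onen has general norm equivalences \cite{H1,H2} and a rough form of the asymptotics \cite{H3}. In each of the exact formulae just mentioned the coefficient is \emph{local}: it is the integral of a function of the gradient of $f$.

The Bessel operator is the even part of the simplest Dunkl Laplacian, that of a single reflection. For general reflection groups, boundedness and compactness of the commutators were studied by Han, Lee, Li and Wick \cite{HLLW} and by Dziuba\'nski and Hejna \cite{DH}. To our knowledge, neither the Schatten class characterisations nor the asymptotics were known. The theory of \cite{H1,H2,H3} does not apply, because the kernels are in general singular at the mirror images of the diagonal as well. We settle both problems for all root systems and all smooth homogeneous multipliers of order in $[0,1)$. The additional singularities turn out to contribute to the leading term, and locality fails.

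Let $\cR\subset\R^d$ be a root system, normalised by $|\alpha|^2=2$. It need not be crystallographic, need not span $\R^d$, and may be empty. Let $\cR_+$ be a positive subsystem, and let $G$ be the finite group generated by the reflections $\sigma_\alpha x=x-(\alpha\cdot x)\alpha$. Fix a $G$-invariant function $\kappa:\cR\to[0,\infty)$, and put
\[
\delta_\alpha f(x):=\frac{f(x)-f(\sigma_\alpha x)}{\alpha\cdot x},\qquad
w(x):=\prod_{\alpha\in\cR_+}|\alpha\cdot x|^{2\kappa_\alpha}.
\]
The Dunkl operators \cite{Dunkl} are
\[
T_l:=\partial_l+\sum_{\alpha\in\cR_+}\kappa_\alpha\alpha_l\delta_\alpha,\qquad 1\leq l\leq d.
\]
The operators $P_l=-iT_l$ form a commuting self-adjoint tuple $P$ on $H:=L_2(\R^d,w\,dx)$; see Section \ref{sec:dunkl}.

\smallskip
\noindent{\bf Convention.} \emph{Throughout, $m\in C^\infty(\R^d\setminus\{0\})$ is positively homogeneous of degree $\epsilon\in[0,1)$, and $q:=d/(1-\epsilon)$.}
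\smallskip

Thus $q>1$ unless $d=1$ and $\epsilon=0$. The main examples are the Dunkl--Riesz transforms $R_l=iP_l|P|^{-1}$, for which $q=d$, and the fractional Dunkl Laplacians $|P|^\epsilon$. For $f\in L_{1,\rm loc}(\R^d)$ the commutator $[m(P),M_f]$ is understood as the form \eqref{form}. All function spaces for the symbol $f$ refer to \emph{Lebesgue} measure.

We begin with the characterisations. No boundedness of $f$ is assumed.

\begin{theorem}\label{thm:char}
Let $m$ be non-constant and let $f\in L_{1,\rm loc}(\R^d)$.
\begin{enumerate}[{\rm (i)}]
\item If $q<p<\infty$, then $[m(P),M_f]\in\cL_p$ if and only if $f\in\dot B^{\epsilon+d/p}_{p,p}(\R^d)$.
\item If $q>1$, then $[m(P),M_f]\in\cL_{q,\infty}$ if and only if $f\in\dot W^{1,q}(\R^d)$.
\item If $q>1$ and $0<p\leq q$, then $[m(P),M_f]\in\cL_p$ if and only if $f$ is constant.
\end{enumerate}
In {\rm(i)} and {\rm(ii)} the corresponding seminorms are equivalent.
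\end{theorem}

So the critical index and the symbol spaces do not see the root system. The asymptotic coefficient does, through the following object.

\begin{definition}\label{def:bracket}
The bracket $\{f,m\}_\kappa(x,\xi)$ is the $|G|\times|G|$ matrix which sends $c\in\ell_2(G)$ to the vector with components
\[
(\nabla f)(hx)\cdot(\nabla m)(h\xi)\,c_h
+\sum_{\alpha\in\cR_+}\kappa_\alpha\,(\delta_\alpha f)(hx)\,(\delta_\alpha m)(h\xi)\,c_{\sigma_\alpha h},\qquad h\in G.
\]
\end{definition}

Fix a Weyl chamber $\cC$. Write $U_gu=u\circ g^{-1}$. For $V=\sum_gv_gU_g$ with $v_g\in\mathbb C$, let $\pi(V)$ be the matrix given by $(\pi(V)c)_h=\sum_gv_gc_{g^{-1}h}$. The next theorem is the main result; $\mu(t,\cdot)$ denotes the singular value function.

\begin{theorem}\label{thm:weyl}
Let $q>1$. For every $f\in\dot W^{1,q}(\R^d)$,
\begin{equation}\label{weyl}
\lim_{t\to\infty}t\,\mu\big(t,[m(P),M_f]\big)^q
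=\frac1{d(2\pi)^d}\int_{\cC}\int_{\Sph^{d-1}}\tr\big|\{f,m\}_\kappa(x,\xi)\big|^q\,d\xi\,dx.
\end{equation}
The same holds for $[m(P),M_f]V$, with $\{f,m\}_\kappa\pi(V)$ on the right.
\end{theorem}

For example, let $d=2$ and $m(\xi)=(\xi_1+i\xi_2)/|\xi|$. On the unit circle, $\nabla m$ is a unimodular multiple of the unit tangent and $\delta_\alpha m=\alpha_1+i\alpha_2$. So for every dihedral group
\[
\lim_{t\to\infty}t\,\mu\big(t,[R_1+iR_2,M_f]\big)^2
=\frac1{8\pi}\int_{\R^2}\Big(|\nabla f|^2+4\sum_{\alpha\in\cR_+}\kappa_\alpha^2\frac{|f(x)-f(\sigma_\alpha x)|^2}{(\alpha\cdot x)^2}\Big)dx.
\]

When $q=1$ only the non-local term survives. In this case we treat smooth symbols only. Recall that for the classical Hilbert transform such symbols give singular values which decay faster than any power.

\begin{theorem}\label{thm:line}
Let $d=1$, $\cR=\{\pm\sqrt2\}$ and $\kappa>0$. For every $f\in C_c^\infty(\R)$,
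\[
\lim_{t\to\infty}t\,\mu\big(t,[R_1,M_f]\big)=\frac\kappa\pi\int_\R\frac{|f(x)-f(-x)|}{|x|}\,dx.
\]
\end{theorem}

Denote the right-hand side of \eqref{weyl} by $I_\kappa(f,m)$. Theorem \ref{thm:weyl} gives a trace formula, and tells us exactly when it agrees with the Euclidean one.

\begin{coro}\label{cor:trace}
Let $q>1$ and $f\in\dot W^{1,q}(\R^d)$. For every continuous normalised trace $\varphi$ on $\cL_{1,\infty}$,
\[
\varphi\big(|[m(P),M_f]|^q\big)=I_\kappa(f,m)\geq\frac1{d(2\pi)^d}\int_{\R^d}\int_{\Sph^{d-1}}|\nabla f(x)\cdot\nabla m(\xi)|^q\,d\xi\,dx.
\]
Equality holds if and only if, for each $\alpha$ with $\kappa_\alpha>0$, at least one of $f$ and $m$ is $\sigma_\alpha$-invariant.
\end{coro}

We also obtain the exact dependence of the endpoint norm on the multiplicity.

\begin{coro}\label{cor:uniform}
Let $d\geq2$ and $f\in\dot W^{1,d}(\R^d)$. With constants depending only on $d$ and $G$,
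\[
\sum_{l=1}^d\|[R_l,M_f]\|_{d,\infty}\approx\|\nabla f\|_{L_d}+\sum_{\alpha\in\cR_+}\kappa_\alpha\|\delta_\alpha f\|_{L_d}.
\]
\end{coro}

Finally, let $R_{\lambda,l}$ be the Bessel--Riesz transforms on $L_2(\R^d_+,x_d^{2\lambda}dx)$. The following special case extends the asymptotic formula of \cite{FLSZ} to unbounded symbols and shows that the constants do not depend on $\lambda$.

\begin{coro}\label{cor:bessel}
Let $d\geq2$, $\lambda>0$ and $f\in\dot W^{1,d}(\R^d_+)$. Then
\[
\lim_{t\to\infty}t\,\mu\big(t,[R_{\lambda,l},M_f]\big)^d
=\frac1{d(2\pi)^d}\int_{\R^d_+}\int_{\Sph^{d-1}}|\partial_lf(x)-\xi_l\,\xi\cdot\nabla f(x)|^d\,d\xi\,dx,
\]
and $\|[R_{\lambda,l},M_f]\|_{d,\infty}\approx\|\nabla f\|_{L_d(\R^d_+)}$ with constants depending only on $d$.
\end{coro}

\subsection{Strategy and organisation of the paper}
In \cite{FLSZ}, an explicit formula for the kernel is used to compare the Bessel and Euclidean commutators by Schur multipliers in the space variable. We use no formula for the kernel, and our Schur multipliers act in the spectral variable of $P$.

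Section \ref{sec:pre} collects the known results that we need. In Section \ref{sec:schur} we express $[m(P),M_f]$ through the commutators $[P_l,M_f]$, which are finite sums of operators $M_bU_g$. Section \ref{sec:upper} deduces the upper bounds. The combination of Schur multipliers with a Cwikel estimate follows \cite{LMSZ,FSZ2} and \cite[Section 6]{FLSZ}. The dyadic blocks are in the spirit of \cite{JP}, and the truncation argument is Cwikel's \cite{Cwikel}.

Section \ref{sec:lower} contains the lower bounds. We use Janson's device of expanding the reciprocal of the kernel in a Fourier series \cite{Janson}, together with the testing inequality of \cite{RS}. The new difficulty is to show that the kernel is non-degenerate, uniformly over all positions of a cube relative to the mirrors. This is done by a blow-up argument, whose limits are the Dunkl operators of root subsystems.

In Section \ref{sec:weyl} we show that, off the mirrors and up to negligible terms, the commutator is a $|G|\times|G|$ system of pseudodifferential operators on one chamber. Its principal symbol is $-i\{f,m\}_\kappa$, and this gives Theorem \ref{thm:weyl} and the corollaries. Section \ref{sec:line} proves Theorem \ref{thm:line}. The Appendix contains a heat kernel bound which is uniform in $\kappa$.

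\section{Preliminaries}\label{sec:pre}

\subsection{Notation and function spaces}
The dot product is bilinear, $D=-i\nabla$, and $\cS$ is the Schwartz space. We write $j\vee k$ and $j\wedge k$ for the maximum and the minimum. Constants implicit in $\lesssim$ may depend on $d,G,\kappa,m$ and the exponents. Constants written $C_G$, $C_m$ or $C_{G,m}$ depend only on $d$ and the indicated data, and never on $\kappa$.

The hyperplanes $\alpha^\perp$ are the mirrors, and $\Omega$ is the complement of their union. Its components are the chambers. The group $G$ permutes them simply transitively, and a closed chamber meets each orbit exactly once. ``Invariant'' means $G$-invariant.

Cubes have sides parallel to the axes. A cube $Q$ has side length $\ell(Q)$, and $AQ$ is its concentric dilate. We put $\osc(f,Q)=|Q|^{-1}\int_Q|f-f_Q|\,dx$, where $f_Q$ is the mean of $f$ over $Q$.

The space $\dot W^{1,p}$ consists of the $f\in L_{1,\rm loc}$ with $\nabla f\in L_p$. For $0<s<1<p<\infty$, the space $\dot B^s_{p,p}$ is defined by the finiteness of
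\[
\|f\|^p_{\dot B^s_{p,p}}:=\iint\frac{|f(x)-f(y)|^p}{|x-y|^{d+sp}}\,dx\,dy.
\]
With $\omega_p(f,t)=\sup_{|y|\leq t}\|f(\cdot+y)-f\|_{L_p}$, one has (see \cite{Leoni,Dorr})
\begin{equation}\label{besov}
\|f\|^p_{\dot B^s_{p,p}}\approx\sum_{j\in\mathbb Z}2^{jsp}\omega_p(f,2^{-j})^p
\approx\sum_{Q\ {\rm dyadic}}\big(\ell(Q)^{\frac dp-s}\osc(f,3Q)\big)^p.
\end{equation}
For $1<p<\infty$, the space $C_c^\infty$ is dense in $\dot W^{1,p}$ and in $\dot B^s_{p,p}$ \cite{HK,Leoni}. Convergence in either seminorm implies convergence in $L_{1,\rm loc}$ modulo constants.

\subsection{Schatten classes}
For a compact operator $X$, let $\mu(t,X)$ be the distance in operator norm from $X$ to the operators of rank at most $t$. Let $N(\tau,X)$ be the number of singular values larger than $\tau$. We write $\|X\|_p$ for the (quasi-)norm of $\cL_p$, $\|X\|_\infty$ for the operator norm, and
\[
\|X\|_{p,\infty}^p=\sup_{t>0}t\mu(t,X)^p=\sup_{\tau>0}\tau^pN(\tau,X).
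\]
For $p>1$ this quasi-norm is equivalent to a norm. We shall use Ky Fan's inequality $N(\sum\tau_n,\sum X_n)\leq\sum N(\tau_n,X_n)$. Put
\[
\cW_q(X):=\lim_{t\to\infty}t\mu(t,X)^q
\]
whenever the limit exists. Three known results will be needed.

\begin{lemma}[{\cite[Section 11.6]{BSbook}}]\label{lem:approx}
Adding an element of $\cL_q$ to $X$ affects neither the existence nor the value of $\cW_q(X)$. If $X_n\to X$ in $\cL_{q,\infty}$ and every $\cW_q(X_n)$ exists, then $\cW_q(X)$ exists and equals $\lim_n\cW_q(X_n)$.
\end{lemma}

\begin{theorem}[Birman--Solomyak \cite{BS}; see also \cite{Ponge}]\label{thm:BS}
Let $X$ be a square matrix of classical pseudodifferential operators of order $-d/q$ on $\R^d$, with compactly supported Schwartz kernel and principal symbol $a$. Then
\[
\cW_q(X)=\frac1{d(2\pi)^d}\int_{\R^d}\int_{\Sph^{d-1}}\tr|a(x,\xi)|^q\,d\xi\,dx.
\]
\end{theorem}

\begin{lemma}[Rochberg--Semmes \cite{RS}]\label{lem:RS}
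Let $A\geq1$, $1<p<\infty$ and $r\in\{p,\infty\}$. For each dyadic cube $Q$, let $u_Q,v_Q$ be functions with $|u_Q|,|v_Q|\leq|Q|^{-1/2}\one_{AQ}$. Then every compact operator $X$ on $L_2(\R^d,dx)$ satisfies
\[
\|\{\langle Xu_Q,v_Q\rangle\}_Q\|_{\ell_{p,r}}\leq C_{A,d,p}\|X\|_{p,r}.
\]
\end{lemma}

Here $\cL_{p,p}=\cL_p$. The case $r=\infty$ follows from the case $r=p$ by real interpolation.

\subsection{The Dunkl transform}\label{sec:dunkl}
The following facts can be found in \cite{deJeu,Rosler}. The Dunkl transform and its inverse are
\[
\cF u(\xi)=c_\kappa\int u(x)E(x,-i\xi)w(x)\,dx,\qquad
u(x)=c_\kappa\int\cF u(\xi)E(x,i\xi)w(\xi)\,d\xi.
\]
The kernel $E$ is entire. It satisfies $E(0,y)=1$, $E(rx,y)=E(x,ry)$ and $E(gx,gy)=E(x,y)$, and $|E(x,i\xi)|\leq1$ for real $x,\xi$. The map $\cF$ is unitary on $H$ and is a homeomorphism of $\cS$. On $\cS$ we have $\cF T_l=i\xi_l\cF$.

We set $\phi(P)=\cF^{-1}M_\phi\cF$. Then $U_g\phi(P)=\phi(g^{-1}P)U_g$, and
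\begin{equation}\label{dilation}
m(P)\big(u(r\,\cdot)\big)=r^\epsilon\,(m(P)u)(r\,\cdot),\qquad r>0.
\end{equation}
The space $\cS$, and hence also $C_c^\infty$, is a core for $y\cdot P$ for every $y\in\R^d$.

The operator $e^{-t|P|^2}$ has a positive symmetric kernel $\Gamma_t(x,y)$ with respect to $w(y)\,dy$. This kernel is Schwartz in $y$, has total mass one, and satisfies $\Gamma_t(gx,gy)=\Gamma_t(x,y)$. For invariant $u\in\cS$ we have, on $\Omega$,
\begin{equation}\label{generator}
Lu:=-|P|^2u=\sum_l\partial_l^2u+\nabla\log w\cdot\nabla u.
\end{equation}

If $u\in C_c^\infty$, then $m(P)u$ is bounded and continuous. So for $f\in L_{1,\rm loc}$ we may define
\begin{equation}\label{form}
B_f(u,v):=\int f\,\big(u\,\overline{m(P)^*v}-\overline v\,m(P)u\big)\,w\,dx,\qquad u,v\in C_c^\infty.
\end{equation}
We say that $[m(P),M_f]$ belongs to an ideal if $B_f(u,v)=\langle Xu,v\rangle_H$ for some $X$ in that ideal, and we identify the commutator with $X$. The form does not change when a constant is added to $f$, and it is continuous in $f\in L_{1,\rm loc}$.

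We record three elementary computations. First, for smooth $f$ which is constant outside a compact set,
\begin{equation}\label{leibniz}
[P_l,M_f]=-i\Big(M_{\partial_lf}+\sum_{\alpha\in\cR_+}\kappa_\alpha\alpha_lM_{\delta_\alpha f}U_{\sigma_\alpha}\Big).
\end{equation}
Second, $\delta_\alpha f(x)=\int_0^1\alpha\cdot(\nabla f)(x-t(\alpha\cdot x)\alpha)\,dt$. In particular $\delta_\alpha$ preserves $C_c^\infty$. The linear map inside the integral has determinant $1-2t$, so Minkowski's inequality gives the Hardy inequality
\begin{equation}\label{hardy}
\|\delta_\alpha f\|_{L_p}\leq\frac{\sqrt2\,p}{p-1}\|\nabla f\|_{L_p},\qquad f\in\dot W^{1,p},\quad1<p<\infty.
\end{equation}
Third, for an operator $X$ on $H$, let $\wt X=w^{1/2}Xw^{-1/2}$ be the unitarily equivalent operator on $L_2(\R^d,dx)$. This conjugation does not change $M_b$ or $U_g$. For $u\in w^{1/2}C_c^\infty$ and $x\in\Omega$,
\begin{equation}\label{flat}
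\wt P_lu(x)=D_lu(x)+i\sum_{\alpha\in\cR_+}\frac{\kappa_\alpha\alpha_l}{\alpha\cdot x}\,u(\sigma_\alpha x).
\end{equation}

\section{A connection between two commutators via Schur multipliers}\label{sec:schur}

Fix a radial $\psi\in C_c^\infty(\{\frac12<|\xi|<2\})$, $\psi\geq0$, such that the functions $\psi_j=\psi(2^{-j}\cdot)$, $j\in\mathbb Z$, sum to $1$ off the origin. Put $\Theta=\sum_{j\geq0}\psi_j$. Let $\Pi_j$ be the spectral projection of $|P|$ for the interval $(2^{j-1},2^{j+1})$. It commutes with every $U_g$, and $\Pi_j\Pi_k=0$ for $|j-k|\geq2$.

\begin{lemma}\label{lem:block}
For $j,k\in\mathbb Z$ and $1\leq p\leq\infty$,
\[
\|M_b\Pi_j\|_2\leq C_G2^{\frac{jd}2}\|b\|_{L_2},\qquad
\|\Pi_jM_b\Pi_k\|_p\leq C_G2^{\frac{(j+k)d}{2p}}\|b\|_{L_p}.
\]
\end{lemma}

\begin{proof}
For $t=4^{-j-1}$ we have $\|e^{t|P|^2}\Pi_j\|_\infty\leq e$ and
\[
\|M_be^{-t|P|^2}\|_2^2=\int|b(x)|^2\,\Gamma_{2t}(x,x)w(x)\,dx.
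\]
So the first estimate follows from Theorem \ref{thm:heat}. Writing $b$ as a product of two functions of modulus $|b|^{1/2}$, we get the second estimate for $p=1$. It is trivial for $p=\infty$, and the remaining cases follow by complex interpolation.
\end{proof}

\begin{lemma}\label{lem:phi}
There are smooth functions $\phi_1,\dots,\phi_d$ on $(\R^d\setminus\{0\})^2$, jointly homogeneous of degree $\epsilon-1$, such that
\begin{gather}
m(\xi)-m(\zeta)=\sum_l\phi_l(\xi,\zeta)(\xi_l-\zeta_l),\label{divided}\\
|\partial_\xi^\nu\partial_\zeta^{\nu'}\phi_l(\xi,\zeta)|\leq C_{m,\nu,\nu'}(|\xi|+|\zeta|)^{\epsilon-1}|\xi|^{-|\nu|}|\zeta|^{-|\nu'|},\label{phibound}\\
\phi_l(\xi,\xi)=\partial_lm(\xi),\qquad\sum_l\alpha_l\phi_l(\xi,\sigma_\alpha\xi)=\delta_\alpha m(\xi).\label{phivalues}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta_0\in C_c^\infty([0,\frac12))$ equal $1$ near $0$. Put $\theta=\theta_0\big(|\xi-\zeta|^2/(|\xi|^2+|\zeta|^2)\big)$ and
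\[
\phi_l(\xi,\zeta)=\theta\int_0^1(\partial_lm)(\zeta+t(\xi-\zeta))\,dt+(1-\theta)\frac{(m(\xi)-m(\zeta))(\xi_l-\zeta_l)}{|\xi-\zeta|^2}.
\]
On the support of $\theta$ we have $4\xi\cdot\zeta\geq|\xi|^2+|\zeta|^2$, and hence $|\xi|\approx|\zeta|\approx|\zeta+t(\xi-\zeta)|$. On the support of $1-\theta$ we have $|\xi-\zeta|\approx|\xi|+|\zeta|$. Since $\epsilon\geq0$, this gives \eqref{phibound}. The identity \eqref{divided} and the first part of \eqref{phivalues} are clear. The second part is \eqref{divided} with $\zeta=\sigma_\alpha\xi$, because $\xi-\sigma_\alpha\xi=(\alpha\cdot\xi)\alpha$.
\end{proof}

Define Schwartz functions $\beta_l^{jk}$ by
\begin{equation}\label{beta}
\phi_l(\xi,\zeta)\psi_j(\xi)\psi_k(\zeta)=\iint\beta_l^{jk}(y,z)e^{iy\cdot\xi}e^{iz\cdot\zeta}\,dy\,dz.
\end{equation}
Replace $(\xi,\zeta)$ by $(2^j\xi,2^k\zeta)$ on the left and multiply by $2^{(1-\epsilon)(j\vee k)}$. By \eqref{phibound}, the resulting functions form a bounded subset of $C_c^\infty(\R^{2d})$. Since $1-\epsilon=d/q$, it follows that
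\begin{equation}\label{betabound}
\iint|\beta_l^{jk}(y,z)|\,(1+2^j|y|+2^k|z|)\,dy\,dz\leq C_m2^{-(j\vee k)d/q}.
\end{equation}

For a bounded operator $X$ on $H$, define the weak integral
\[
\mathfrak S_l^{jk}(X):=\iint\beta_l^{jk}(y,z)\,e^{iy\cdot P}Xe^{iz\cdot P}\,dy\,dz.
\]
Integrating first in $y$, or first in $z$, we see that
\[
\mathfrak S_l^{jk}(X)=\Pi_j\mathfrak S_l^{jk}(X)\Pi_k=\mathfrak S_l^{jk}(\Pi_jX\Pi_k).
\]
If $X$ is Hilbert--Schmidt, then $\mathfrak S_l^{jk}$ multiplies the kernel of $\cF X\cF^{-1}$ by the function \eqref{beta}. Thus it is a Schur multiplier. For bounded, compactly supported $b$ and for $f\in C_c^\infty$, put
\begin{align*}
A^{jk}_{l,g}(b)&:=\mathfrak S_l^{jk}(M_bU_g),\\
C^{jk}(f)&:=(m\psi_j)(P)M_f\psi_k(P)-\psi_j(P)M_f(m\psi_k)(P).
\end{align*}

\begin{proposition}\label{prop:rep}
For $1\leq p\leq\infty$,
\begin{equation}\label{Abound}
\|A^{jk}_{l,g}(b)\|_p\leq C_{G,m}\,2^{-\frac{(j\vee k)d}q}\,2^{\frac{(j+k)d}{2p}}\|b\|_{L_p}.
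\end{equation}
For $f,u,v\in C_c^\infty$,
\begin{gather}
C^{jk}(f)=-i\sum_{l=1}^d\Big(A^{jk}_{l,1}(\partial_lf)+\sum_{\alpha\in\cR_+}\kappa_\alpha\alpha_lA^{jk}_{l,\sigma_\alpha}(\delta_\alpha f)\Big),\label{rep}\\
B_f(u,v)=\lim_{n\to\infty}\sum_{|j|,|k|\leq n}\langle C^{jk}(f)u,v\rangle_H.\label{partial}
\end{gather}
\end{proposition}

\begin{proof}
The estimate \eqref{Abound} follows from \eqref{betabound} and Lemma \ref{lem:block}. The operator $\Pi_jM_f\Pi_k$ is Hilbert--Schmidt. Taking its commutator with $P_l$ multiplies its kernel, on the side of the Dunkl transform, by $\xi_l-\zeta_l$. Hence \eqref{divided} gives $C^{jk}(f)=\sum_l\mathfrak S_l^{jk}([P_l,M_f])$, and \eqref{rep} follows from \eqref{leibniz}. Finally, $\sum_{|j|\leq n}\psi_j(P)u\to u$ in the graph norm of $|m|(P)$, and likewise for $v$. This gives \eqref{partial}.
\end{proof}

By a \emph{diagonal} we mean a set of pairs $(j,k)$ on which $j-k$ and the parity of $j$ are fixed. Along a diagonal, operators of the form $\Pi_jX_{jk}\Pi_k$ have mutually orthogonal ranges, and so do their adjoints. Their sum is therefore a direct sum.

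\section{Proof of the upper bound}\label{sec:upper}

When $q>1$, we fix $r_0<q$ so close to $q$ that
\begin{equation}\label{r0}
r_0>\max\Big\{1,\frac q2\Big\},\qquad\frac d{r_0}-\frac dq<1-\frac1{r_0}.
\end{equation}
For $p=r_0$, the power of $2$ in \eqref{Abound} equals
\begin{equation}\label{gamma}
\gamma_{jk}:=2^{(j\wedge k)(\frac d{r_0}-\frac dq)}\,2^{-|j-k|(\frac dq-\frac d{2r_0})}.
\end{equation}

\begin{proposition}\label{prop:cwikel}
Let $q>1$, and let $b$ be bounded with compact support. The series
\[
\Lambda_{l,g}(b):=\sum_{j,k\in\mathbb Z}A^{jk}_{l,g}(b)
\]
converges absolutely in operator norm, and its part with $j\wedge k<0$ belongs to $\cL_q$. Moreover,
\[
\|\Lambda_{l,g}(b)\|_{q,\infty}\leq C_{G,m}\|b\|_{L_q}.
\]
\end{proposition}

\begin{proof}
We omit the indices $l,g$. The terms with $j,k\geq0$ are summable in operator norm, by \eqref{Abound} with $p=\infty$. The remaining terms are summable in $\cL_{r_0}\subset\cL_q$, because $\sum_{j\wedge k<0}\gamma_{jk}<\infty$.

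Consider a diagonal with $j-k=n\geq0$. Let $C$ be the constant in \eqref{Abound} and let $\tau>0$. Split $b=b_j'+b_j''$, where $b_j''$ is the restriction of $b$ to the set $\{2C|b|>\tau2^{jd/q}\}$. Then $\|A^{jk}(b_j')\|_\infty\leq\tau/2$, and so
\[
N(\tau,A^{jk}(b))\leq\frac2\tau\|A^{jk}(b_j'')\|_1
\leq\frac{2C}\tau\,2^{-\frac{nd}2}\,2^{\frac{jd(q-1)}q}\int_{2C|b|>\tau2^{jd/q}}|b|\,dx.
\]
Sum over $j$ under the integral sign. As $q>1$, the geometric series is controlled by its last term, and we obtain
\[
\sum_jN(\tau,A^{j,j-n}(b))\leq C_{G,m}2^{-nd/2}\tau^{-q}\|b\|_{L_q}^q.
\]
The case $n<0$ is symmetric. So the sum along a diagonal has $\cL_{q,\infty}$ quasi-norm at most $C_{G,m}2^{-|n|d/(2q)}\|b\|_{L_q}$. Since $\cL_{q,\infty}$ is normable, we may add these bounds over all diagonals.
\end{proof}

By Proposition \ref{prop:rep}, for $f\in C_c^\infty$ we now have
\begin{equation}\label{mainrep}
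[m(P),M_f]=-i\sum_{l=1}^d\Big(\Lambda_{l,1}(\partial_lf)+\sum_{\alpha\in\cR_+}\kappa_\alpha\alpha_l\Lambda_{l,\sigma_\alpha}(\delta_\alpha f)\Big).
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:char}]
Let first $f\in C_c^\infty$. If $q>1$, then \eqref{mainrep} and Proposition \ref{prop:cwikel} give
\begin{equation}\label{upper}
\|[m(P),M_f]\|_{q,\infty}\leq C_{G,m}\Big(\|\nabla f\|_{L_q}+\sum_{\alpha\in\cR_+}\kappa_\alpha\|\delta_\alpha f\|_{L_q}\Big).
\end{equation}
By \eqref{hardy}, the right-hand side is $\lesssim\|\nabla f\|_{L_q}$.

Now let $1\leq q<p<\infty$ and $s=\epsilon+d/p\in(0,1)$. Put $t=2^{-(j\vee k)}$. We estimate $C^{jk}(f)$ once from its definition and Lemma \ref{lem:block}, and once from \eqref{rep}, \eqref{Abound} and \eqref{hardy}. This gives
\[
\|C^{jk}(f)\|_p\lesssim2^{-\frac{|j-k|d}{2p}}\,t^{-s}\min\big\{\|f\|_{L_p},\,t\|\nabla f\|_{L_p}\big\}.
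\]
The mollification $f_t$ of $f$ at scale $t$ satisfies $\|f-f_t\|_{L_p}+t\|\nabla f_t\|_{L_p}\lesssim\omega_p(f,t)$. By linearity, the minimum may thus be replaced by $\omega_p(f,t)$. By \eqref{besov}, the sum of the $C^{jk}(f)$ over any part of a diagonal has $\cL_p$ norm $\lesssim2^{-|j-k|d/(2p)}\|f\|_{\dot B^s_{p,p}}$. The partial sums in \eqref{partial} are therefore bounded in $\cL_p$, and
\[
\|[m(P),M_f]\|_p\lesssim\|f\|_{\dot B^s_{p,p}}.
\]

For general $f$ in either space, take $f_n\in C_c^\infty$ converging to $f$ in the seminorm. The commutators $[m(P),M_{f_n}]$ form a Cauchy sequence in the ideal. Their limit represents $B_f$, because $B_{f_n}(u,v)\to B_f(u,v)$. The estimates pass to the limit. In particular, by \eqref{hardy}, the bound \eqref{upper} holds on all of $\dot W^{1,q}$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We first show that $m(P)$ is smoothing between separated invariant sets. This is the usual finite propagation argument with exponential weights.

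\begin{lemma}\label{lem:prop}
Let $S_1,S_2$ be invariant compact sets with $\dist(S_1,S_2)\geq1$. If $v,u\in C_c^\infty$ are supported in $S_1,S_2$ respectively, then for every multi-index $\nu$
\[
|\langle P^\nu m(P)u,v\rangle_H|\leq C_{m,\nu}\|u\|_H\|v\|_H.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be real, smooth, invariant and constant outside a compact set, with $|\nabla\rho|\leq1$. Put $u_t=e^{ity\cdot P}u\in\cS$. For $\lambda>0$, formula \eqref{leibniz} gives
\[
\Big|\frac d{dt}\|e^{\lambda\rho}u_t\|_H^2\Big|=\big|\langle(y\cdot\nabla e^{2\lambda\rho})u_t,u_t\rangle_H\big|\leq2\lambda|y|\,\|e^{\lambda\rho}u_t\|_H^2.
\]
Hence $\|e^{\lambda\rho}u_1\|_H\leq e^{\lambda|y|}\|e^{\lambda\rho}u\|_H$. By radial mollification, this also holds for $\rho=\min\{\dist(\cdot,S_2),1\}$. Letting $\lambda\to\infty$, we find that $\langle e^{iy\cdot P}u,v\rangle_H=0$ for $|y|<1$.

Put $\phi(\xi)=\xi^\nu m(\xi)$. The function $(1-\Theta)\phi$ is bounded. By homogeneity, there is one $\beta\in\cS$ such that
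\[
(\phi\psi_j)(P)=2^{j(|\nu|+\epsilon)}\int\beta(y)e^{i2^{-j}y\cdot P}\,dy
\]
for all $j$. Only the region $|y|\geq2^j$ contributes to $\langle(\phi\psi_j)(P)u,v\rangle_H$. These contributions are summable over $j\geq0$.
\end{proof}

For $0<\eta<1$, let $\Sigma_\eta$ be the set of pairs $(x,y)$ such that both points are at distance more than $\eta$ from every mirror and $\dist(Gx,Gy)>2$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[{\rm (i)}]
\item On $\{|x|\neq|y|\}$, the kernel $K$ of $m(P)$ with respect to $w(y)\,dy$ is continuous and homogeneous. If $m$ is non-constant, then $K(0,y)\neq0$ for some $y\neq0$.
\item The kernel $\wt K$ of $m(\wt P)$ with respect to $dy$ is smooth on $\Sigma_\eta$, and each of its derivatives, including $\wt K$ itself, is bounded there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi\in C_c^\infty$. By \eqref{leibniz} and induction on $|\nu|$,
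\begin{equation}\label{move}
\chi P^\nu u=\sum_{|\nu'|\leq|\nu|}\sum_{g\in G}P^{\nu'}(\chi_{\nu',g}U_gu),\qquad u\in\cS,
\end{equation}
where the $\chi_{\nu',g}$ are smooth and supported in $G\supp\chi$. Take radial $\chi_1,\chi_2\in C_c^\infty$ whose supports are at distance at least $1$. By \eqref{move} and Lemma \ref{lem:prop}, for every $n$ we can write
\[
M_{\chi_1}m(P)M_{\chi_2}=(1+|P|^2)^{-n}\,Y\,(1+|P|^2)^{-n}
\]
with $Y$ bounded. Take $n$ large. By the inversion formula and $|E|\leq1$, we have $(1+|P|^2)^{-n}u(x)=\langle u,e_x\rangle_H$, where $x\mapsto e_x\in H$ is continuous. So the operator above has the continuous kernel $\langle Ye_y,e_x\rangle_H$. Together with \eqref{dilation}, this proves the first assertion.

Suppose that $K(0,y)=0$ for all $y\neq0$. Then the tempered distribution
\[
u\mapsto(m(P)u)(0)=c_\kappa\int m\,\cF u\,w\,d\xi
\]
is supported at the origin, so it is a finite combination of derivatives of $u$ at $0$. By \eqref{dilation} and $0\leq\epsilon<1$, it is a multiple of $u(0)=c_\kappa\int\cF u\,w\,d\xi$. Hence $m$ is constant.

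(ii) Fix a smooth bump which is supported in $B(0,\eta/2)$ and equals $1$ near $0$. For $(x,y)\in\Sigma_\eta$, let $\chi_1,\chi_2$ be its translates to $x$ and $y$. For $\chi\in C_c^\infty(\Omega)$, formula \eqref{flat} gives
\[
\chi D_lu=\wt P_l(\chi u)-(D_l\chi)u-i\sum_{\alpha\in\cR_+}\kappa_\alpha\alpha_l\,\chi^\alpha\,U_{\sigma_\alpha}u,\qquad
\chi^\alpha(z):=\frac{\chi(\sigma_\alpha z)}{\alpha\cdot z}.
\]
By induction, \eqref{move} holds for $\chi=\chi_1,\chi_2$, with $D$ on the left and $\wt P$ on the right. The coefficients are supported in $G\supp\chi$ and have bounds independent of $(x,y)$. By Lemma \ref{lem:prop}, each operator $D^\nu M_{\chi_1}m(\wt P)M_{\chi_2}D^{\nu'}$ is bounded on $L_2(\R^d,dx)$, uniformly in $(x,y)\in\Sigma_\eta$. The Sobolev embedding theorem now gives the claim.
\end{proof}

The next proposition is the uniform non-degeneracy statement.

\begin{proposition}\label{prop:nondeg}
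Let $m$ be non-constant and $0<\vartheta<1$. There is $A\geq1$ with the following property. Every cube $Q$ contains a measurable set $F$ with $|F|\geq(1-\vartheta)|Q|$ such that, whenever $X=[m(P),M_f]$ is bounded,
\[
\ell(Q)^{-\epsilon}\inf_{c\in\mathbb C}\int_F|f-c|\,dx\leq A\sup\big\{|\langle\wt Xu,v\rangle|:\ |u|,|v|\leq\one_{AQ}\big\}.
\]
\end{proposition}

\begin{proof}
By \eqref{dilation} we may assume that $\ell(Q)=1$. It suffices to show that every sequence of unit cubes $Q_n$ has a subsequence along which one constant $A$ works.

{\bf Step 1: the limiting root system.} Let $a_n$ be the centre of $Q_n$. Pass to a subsequence such that, for each root $\alpha$, the numbers $|\alpha\cdot a_n|$ either stay bounded or tend to infinity. The roots of the first kind form a root system $\cR'$, possibly empty. Objects attached to $(\cR',\kappa|_{\cR'})$ will carry a prime.

Let $z_n$ be the projection of $a_n$ onto the orthogonal complement of $\cR'$. Then $a_n-z_n$ is bounded, so all the cubes $Q_n-z_n$ lie in one ball $B(0,R)$. The mirrors of $\cR'$ pass through $z_n$. The distance $\rho_n$ from $z_n$ to the other mirrors tends to infinity (we put $\rho_n=\infty$ if there are none). Every point of $B(z_n,\rho_n)$ lies in a closed chamber which also contains $z_n$. As a closed chamber meets each orbit once,
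\begin{equation}\label{orbit}
gz_n=z_n\quad\text{or}\quad|gz_n-z_n|\geq\rho_n,\qquad g\in G.
\end{equation}

{\bf Step 2: convergence of the operators.} Let $P^{(n)}=\tau_n\wt P\tau_n^{-1}$, where $\tau_nu=u(\cdot+z_n)$. Let $u\in(w')^{1/2}C_c^\infty$. For large $n$, the function $w/w'$ is smooth and positive near $z_n+\supp u$, so $\tau_n^{-1}u\in w^{1/2}C_c^\infty$. The terms of \eqref{flat} with $\alpha\in\cR'$ commute with $\tau_n$. Therefore
\[
\|(P^{(n)}_l-\wt P'_l)u\|_{L_2}\leq\sum_{\alpha\in\cR_+\setminus\cR'}\sqrt2\,\kappa_\alpha\Big(\int\frac{|u(x)|^2}{|\alpha\cdot(x+z_n)|^2}\,dx\Big)^{1/2}\to0.
\]
Such $u$ form a core for $y\cdot\wt P'$. Hence $y\cdot P^{(n)}\to y\cdot\wt P'$ in the strong resolvent sense, and $e^{iy\cdot P^{(n)}}\to e^{iy\cdot\wt P'}$ strongly, for every $y\in\R^d$.

By L\'evy's continuity theorem, the joint spectral measures of $P^{(n)}$ in the vector $u$ converge weakly to that of $\wt P'$. Their second moments are bounded, and the limit does not charge the origin. The function $m$ is continuous off the origin, and $|m(\xi)|\lesssim1+|\xi|$. After polarisation we conclude that
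\begin{equation}\label{weakconv}
\langle m(P^{(n)})u,v\rangle\to\langle m(\wt P')u,v\rangle,\qquad u,v\in C_c^\infty(\Omega').
\end{equation}

{\bf Step 3: convergence of the kernels.} Apply Lemma \ref{lem:kernel}(i) to $\cR'$. By continuity and homogeneity, there is an open ball $O_2\subset\Omega'\cap\{|y|>R+4\}$ such that $K'$ has no zeros on $B(0,R+1)\times O_2$. Put $O_1=B(0,R+1)\cap\Omega'$. Then
\[
\wt K'(x,y)=w'(x)^{1/2}K'(x,y)w'(y)^{1/2}
\]
has no zeros on $O_1\times O_2$.

Take a compact subset of $O_1\times O_2$ and translate it by $(z_n,z_n)$. For large $n$ it lies in $\Sigma_\eta$, with $\eta$ independent of $n$. Indeed, if $gz_n=z_n$, then $|x+z_n-g(y+z_n)|\geq|y|-|x|>2$, and the other $g$ are handled by \eqref{orbit}. By Lemma \ref{lem:kernel}(ii) and \eqref{weakconv}, the functions $K_n(x,y):=\wt K(x+z_n,y+z_n)$ converge to $\wt K'$, with all derivatives, locally uniformly on $O_1\times O_2$.

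{\bf Step 4: division by the kernel.} Choose $\chi_1\in C_c^\infty(O_1)$ with $0\leq\chi_1\leq1$ and $|B(0,R)\setminus\{\chi_1=1\}|\leq\vartheta$. Choose $\chi_2\in C_c^\infty(O_2)$ with $\int\chi_2=1$. Let $S_1,S_2$ be their supports. For large $n$, the functions $\chi_1(x)\chi_2(y)/K_n(x,y)$ form a bounded set in $C_c^\infty$. Expanding them in Fourier series on a fixed large cube, we get
\[
\frac{\chi_1(x)\chi_2(y)}{K_n(x,y)}=\sum_{\nu,\nu'\in\mathbb Z^d}c^n_{\nu\nu'}\,e_\nu(x)e_{\nu'}(y),\qquad|e_\nu|=1,\quad\sup_n\sum_{\nu,\nu'}|c^n_{\nu\nu'}|<\infty.
\]

Put $f_n=\tau_nf$ and $X_n=\tau_n\wt X\tau_n^{-1}$. By \eqref{form},
\[
\langle X_nu,v\rangle=\iint K_n(x,y)\big(f_n(y)-f_n(x)\big)u(y)\overline{v(x)}\,dy\,dx
\]
for smooth $v,u$ supported near $S_1,S_2$. By dominated convergence, the formula extends to bounded $v,u$ supported in $S_1,S_2$. Let $c=\int\chi_2f_n$, and let $\varsigma$ be a unimodular function with $(c-f_n)\varsigma=|c-f_n|$. Then
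\[
\int\chi_1|f_n-c|\,dx=\sum_{\nu,\nu'}c^n_{\nu\nu'}\big\langle X_n(e_{\nu'}\one_{S_2}),\,\overline{\varsigma e_\nu}\,\one_{S_1}\big\rangle.
\]
For all large $n$, this is the required inequality for $F=Q_n\cap(z_n+\{\chi_1=1\})$, with $A$ independent of $n$ and $f$.
\end{proof}

For dyadic $Q$, put $o_Q(f):=\ell(Q)^{-\epsilon}\osc(f,3Q)$.

\begin{lemma}\label{lem:osc}
Let $m$ be non-constant, $1<p<\infty$ and $r\in\{p,\infty\}$. Then
\[
\|\{o_Q(f)\}\|_{\ell_{p,r}}\lesssim\|[m(P),M_f]\|_{p,r}.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:nondeg} with $\vartheta=2^{-d-2}$ to each cube $3Q$, obtaining a set $F_Q\subset3Q$. Let $c_Q$ be the mean of $f$ over $F_Q$, and let $b_Q=|Q|^{-1}\int_{F_Q}|f-c_Q|$. Using the mean instead of the best constant costs at most a factor $2$. So Lemma \ref{lem:RS} gives
\begin{equation}\label{bQ}
\|\{\ell(Q)^{-\epsilon}b_Q\}\|_{\ell_{p,r}}\lesssim\|[m(P),M_f]\|_{p,r}.
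\end{equation}

Suppose that $Q'$ is a child of $Q$, or a dyadic cube of the same size which touches $Q$. The choice of $\vartheta$ ensures $|F_Q\cap F_{Q'}|\gtrsim|Q|$. Hence $|c_Q-c_{Q'}|\lesssim b_Q+b_{Q'}$. Also $c_{Q'}\to f(x)$ as $Q'$ shrinks to a Lebesgue point $x$. Telescoping, and using $\epsilon\geq0$, we obtain
\[
\frac{\ell(Q)^{-\epsilon}}{|Q|}\int_Q|f-c_Q|\,dx\lesssim\sum_{n\geq0}2^{-nd}\sum_{\substack{Q'\subset Q\\ \ell(Q')=2^{-n}\ell(Q)}}\ell(Q')^{-\epsilon}b_{Q'}.
\]
The $n$-th averaging operator on the right has norm $2^{-nd}$ on $\ell_1$ and norm $1$ on $\ell_\infty$. Its norm on $\ell_{p,r}$ is thus $\lesssim2^{-nd/p}$, which is summable in $n$. Finally, $3Q$ is the union of $3^d$ dyadic cubes $Q'$ of the same size as $Q$, and for these $|c_Q-c_{Q'}|\lesssim b_Q+b_{Q'}$. The lemma now follows from \eqref{bQ}.
\end{proof}

For $\epsilon=0$ the next lemma is known \cite{JW,CST,Frank}. We include a proof by the usual mollification argument.

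\begin{lemma}\label{lem:sobolev}
Let $q>1$. If $\{o_Q(f)\}\in\ell_{q,\infty}$, then $f\in\dot W^{1,q}$ and $\|\nabla f\|_{L_q}\lesssim\|\{o_Q(f)\}\|_{\ell_{q,\infty}}$. If $\{o_Q(f)\}\in\ell_q$, then $f$ is constant.
\end{lemma}

\begin{proof}
Fix $y\in\R^d$. For dyadic $Q$, let $Q'$ be the dyadic cube of the same size which contains the centre of $Q-y$. Then $Q-y\subset3Q'$, and the map $Q\mapsto Q'$ is injective. Let $v$ be a mollification of $f$, and put $a_Q=\ell(Q)^{-\epsilon}\osc(v,Q)$. By Minkowski's inequality,
\[
\|\{a_Q\}\|_{\ell_{q,r}}\lesssim\|\{o_Q(f)\}\|_{\ell_{q,r}},\qquad r\in\{q,\infty\}.
\]

Suppose that $\nabla v(x)\neq0$. Then $a_Q\geq c_d|Q|^{1/q}|\nabla v(x)|$ for all sufficiently small dyadic $Q\ni x$. For small $\tau>0$, there is thus a dyadic $Q\ni x$ with $a_Q>\tau$ and $|Q|^{-1}\gtrsim\tau^{-q}|\nabla v(x)|^q$. Since
\[
\#\{Q:a_Q>\tau\}=\int\sum_{Q\ni x,\ a_Q>\tau}|Q|^{-1}\,dx,
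\]
Fatou's lemma gives
\[
\|\nabla v\|_{L_q}^q\lesssim\liminf_{\tau\to0}\tau^q\#\{Q:a_Q>\tau\}.
\]
The right-hand side is at most $\|\{a_Q\}\|^q_{\ell_{q,\infty}}$, and it vanishes if $\{a_Q\}\in\ell_q$. Now let the scale of the mollification tend to $0$, and use weak compactness in $L_q$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:char}]
For (i), combine Lemma \ref{lem:osc} with \eqref{besov}, noting that $d/p-s=-\epsilon$. For (ii) and (iii), combine Lemmas \ref{lem:osc} and \ref{lem:sobolev}. In (iii) we also use $\cL_p\subset\cL_q$.
\end{proof}

\section{Proof of the spectral asymptotic}\label{sec:weyl}

Away from the mirrors, $\Lambda_{l,g}(b)$ only sees the values of $\phi_l$ on the graph of $g^{-1}$. This is the source of the off-diagonal entries in the bracket.

\begin{proposition}\label{prop:local}
Let $q>1$ and $b\in C_c^\infty(\Omega)$. Let $\chi\in C_c^\infty(\Omega)$ be real, invariant and equal to $1$ on $\supp b$. Then
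\[
\wt\Lambda_{l,g}(b)-M_b\,\Theta(D)^2\phi_l(D,g^{-1}D)\,U_gM_\chi\in\cL_q.
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $b$ and $\chi$. By \eqref{flat}, the operators $\wt P_nM_b-M_bD_n$, $1\leq n\leq d$, are bounded. Differentiating $t\mapsto e^{i(1-t)y\cdot\wt P}M_be^{ity\cdot D}u$ for $u\in\cS$, we get the first of the estimates
\[
\|e^{iy\cdot\wt P}M_b-M_be^{iy\cdot D}\|_\infty\lesssim|y|,\qquad
\|M_\chi e^{iz\cdot\wt P}-e^{iz\cdot D}M_\chi\|_\infty\lesssim|z|.
\]
The second follows by taking adjoints in the first, with $\chi$ in place of $b$. Since $M_bU_g=M_bU_gM_\chi$, it follows that
\[
\big\|e^{iy\cdot\wt P}M_bU_ge^{iz\cdot\wt P}-M_be^{iy\cdot D}e^{iz\cdot g^{-1}D}U_gM_\chi\big\|_\infty\lesssim|y|+|z|.
\]

Put
\[
Y^{jk}:=\wt A^{jk}_{l,g}(b)-M_b\,\psi_j(D)\psi_k(D)\phi_l(D,g^{-1}D)\,U_gM_\chi.
\]
Integrating the last estimate against $\beta_l^{jk}$ and using \eqref{betabound}, we find
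\begin{equation}\label{Yinf}
\|Y^{jk}\|_\infty\lesssim2^{-(j\vee k)d/q}\,2^{-(j\wedge k)}.
\end{equation}
Each of the two terms in $Y^{jk}$ has trace norm $\lesssim2^{-(j\vee k)d/q}2^{(j+k)d/2}$. For the first term this is \eqref{Abound}. For the second it follows from $\|M_b\psi_j(D)\|_2\lesssim2^{jd/2}$ and the analogous bound for $\chi$. Combining the trace norm bound with \eqref{Yinf} gives, in the notation \eqref{gamma},
\[
\|Y^{jk}\|_{r_0}\leq\|Y^{jk}\|_1^{1/r_0}\|Y^{jk}\|_\infty^{1-1/r_0}\lesssim\gamma_{jk}\,2^{-(j\wedge k)(1-1/r_0)}.
\]
By \eqref{r0} this is summable over $j,k\geq0$. The terms of $\Lambda_{l,g}(b)$ with $j\wedge k<0$ are covered by Proposition \ref{prop:cwikel}.
\end{proof}

Let $\mathbf b=(b_{l,g})$ be a family of bounded, compactly supported functions, indexed by $1\leq l\leq d$ and $g\in G$. Put $\Lambda(\mathbf b)=\sum_{l,g}\Lambda_{l,g}(b_{l,g})$, and define a matrix $a_{\mathbf b}(x,\xi)$ by
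\[
(a_{\mathbf b}(x,\xi)c)_h=\sum_{l,g}b_{l,g}(hx)\,\phi_l(h\xi,g^{-1}h\xi)\,c_{g^{-1}h},\qquad c\in\ell_2(G).
\]

\begin{lemma}\label{lem:system}
Let $q>1$. For every such family $\mathbf b$ and every $V=\sum_gv_gU_g$,
\begin{equation}\label{system}
\cW_q(\Lambda(\mathbf b)V)=\frac1{d(2\pi)^d}\int_{\cC}\int_{\Sph^{d-1}}\tr|a_{\mathbf b}(x,\xi)\pi(V)|^q\,d\xi\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that all $b_{l,g}\in C_c^\infty(\Omega)$. By Proposition \ref{prop:local} and Lemma \ref{lem:approx}, we may replace each $\Lambda_{l,g}(b)$, $b=b_{l,g}$, by
\[
Z=M_b\,a(D)\,U_gM_\chi,\qquad a(\xi)=\Theta(\xi)^2\phi_l(\xi,g^{-1}\xi).
\]
Here $a$ is a classical symbol of order $\epsilon-1=-d/q$.

Identify $L_2(\R^d,dx)$ with $L_2(\cC;\ell_2(G))$ by $u_h(x)=u(hx)$. Under this identification $V$ becomes the constant matrix $\pi(V)$. For $x\in\cC$ we have
\[
(Zu)(hx)=b(hx)\,\big(a(hD)v\big)(x),\qquad v(y):=\chi(y)u(g^{-1}hy),\quad y\in\R^d.
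\]
On $\cC$, the function $v$ equals $\chi u_{g^{-1}h}$. The part of $v$ outside $\cC$ contributes an operator with a smooth, compactly supported kernel. Indeed, the kernel of $a(hD)$ is smooth off the diagonal, and $b,\chi\in C_c^\infty(\Omega)$.

Hence $Z$ is a matrix of classical pseudodifferential operators whose kernel has compact support in $\cC\times\cC$. Its principal symbol has the entry $b(hx)\phi_l(h\xi,g^{-1}h\xi)$ in position $(h,g^{-1}h)$, and zeros elsewhere. Summing over $l$ and $g$ and applying Theorem \ref{thm:BS}, we obtain \eqref{system}.

In general, approximate each $b_{l,g}$ in $L_q$ by functions from $C_c^\infty(\Omega)$. This is possible because the mirrors are null sets. The right-hand side of \eqref{system} is continuous under such approximation. By Proposition \ref{prop:cwikel} and Lemma \ref{lem:approx}, the formula passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
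For $f\in C_c^\infty$, take $b_{l,1}=\partial_lf$ and $b_{l,\sigma_\alpha}=\kappa_\alpha\alpha_l\delta_\alpha f$ for $\alpha\in\cR_+$, and let all other $b_{l,g}$ vanish. Then $[m(P),M_f]=-i\Lambda(\mathbf b)$ by \eqref{mainrep}, and $a_{\mathbf b}=\{f,m\}_\kappa$ by \eqref{phivalues}. So the assertion is Lemma \ref{lem:system}.

For $f\in\dot W^{1,q}$, take $f_n\in C_c^\infty$ with $\nabla f_n\to\nabla f$ in $L_q$. By \eqref{hardy}, the brackets converge in $L_q(\cC\times\Sph^{d-1})$. By \eqref{upper} and \eqref{hardy}, the commutators converge in $\cL_{q,\infty}$. Lemma \ref{lem:approx} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
The $n$-th eigenvalue of $|[m(P),M_f]|^q$ is $I_\kappa(f,m)/n+o(1/n)$. A normalised trace takes the value $1$ on ${\rm diag}(1/n)$. A continuous trace on $\cL_{1,\infty}$ vanishes on operators with singular values $o(1/n)$ \cite{LSZ}. This proves the equality.

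The diagonal part of a matrix is the average of its conjugates by diagonal sign matrices. Since $\cL_q$ is strictly convex, it follows that $\tr|a|^q\geq\sum_h|a_{hh}|^q$, with equality exactly when $a$ is diagonal. Apply this to $a=\{f,m\}_\kappa$ and integrate; the chambers $h\cC$ tile $\R^d$. Equality holds exactly when $\kappa_\alpha\,\delta_\alpha f(x)\,\delta_\alpha m(\xi)=0$ almost everywhere for each $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The upper bound is \eqref{upper}. Let $m_l(\xi)=\xi_l/|\xi|$. On the unit sphere,
\[
\nabla f\cdot\nabla m_l=\partial_lf-\xi_l\,\xi\cdot\nabla f,\qquad\delta_\alpha m_l=\alpha_l.
\]
We have $\|X\|_{d,\infty}^d\geq\cW_d(X)$, and the Schatten norm of a matrix dominates each of its entries. So in \eqref{weyl}, the diagonal entries control $\|\nabla f\|_{L_d}$, since $d\geq2$. The entries $(h,\sigma_\alpha h)$ control $\kappa_\alpha|\alpha_l|\,\|\delta_\alpha f\|_{L_d}$. The constants depend only on $d$ and $|G|$. Now sum over $l$.
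\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bessel}]
Take $\cR=\{\pm\sqrt2e_d\}$ and $\kappa=\lambda$, and let $\sigma$ be the reflection in $\{x_d=0\}$. On functions even in $x_d$, the transform $\cF$ is the Fourier--Bessel transform and $T_l=\partial_l$. So on these functions $|P|^2$ is the self-adjoint Bessel operator of \cite{FLSZ}.

Extend $f$ evenly, and let $V=\frac12(1+U_\sigma)$. The operator $[R_l,M_f]$ maps even functions to even functions if $l<d$, and to odd functions if $l=d$. Hence $[R_{\lambda,l},M_f]$ has the same singular values as $[R_l,M_f]V$.

Since $\delta_\alpha f=0$, the bracket is diagonal. Its two entries agree up to sign, and $\pi(V)$ is a projection of rank one. So Theorem \ref{thm:weyl} gives the limit, and the limit gives the lower norm bound. The upper bound is \eqref{upper}.
\end{proof}

\section{Proof of the spectral asymptotic on the line}\label{sec:line}

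In this section $d=1$, $\epsilon=0$, $q=1$, $m={\rm sgn}$ and $\kappa>0$. Section \ref{sec:schur} remains valid, and we drop the index $l$. We need substitutes for Propositions \ref{prop:cwikel} and \ref{prop:local}.

\begin{lemma}\label{lem:line}
Let $\chi\in C_c^\infty(\R)$. With constants depending on $\chi$,
\[
\|M_\chi\Pi_j\|_2\lesssim2^{j(\frac12+\kappa)}\quad(j<0),\qquad\|M_\chi\Pi_j\|_1\lesssim2^j\quad(j\geq0).
\]
These bounds also hold for $\kappa=0$, that is, for $P=D$.
\end{lemma}

\begin{proof}
The first bound follows from $|E|\leq1$ and $\int_{|\xi|<2^{j+1}}w\approx2^{j(1+2\kappa)}$. For the second, let $\chi_1\in C_c^\infty$ equal $1$ on $\supp\chi$, and put $Z=1+i2^{-j}P$. Then
\[
M_\chi\Pi_j=M_\chi Z^{-1}\cdot\big(M_{\chi_1}Z\Pi_j+i2^{-j}[P,M_{\chi_1}]\Pi_j\big).
\]
By Lemma \ref{lem:block} and \eqref{leibniz}, the second factor has Hilbert--Schmidt norm $\lesssim2^{j/2}$. So does the first, because $\|M_\chi Z^{-1}\|_2^2\lesssim\sum_k2^k(1+4^{k-j})^{-1}\lesssim2^j$.
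\end{proof}

\begin{proposition}\label{prop:line}
Let $b$ be bounded and supported in $[-2^n,2^n]$, where $n\in\mathbb Z$. The series $\Lambda_g(b)=\sum_{j,k}A_g^{jk}(b)$ converges absolutely in operator norm, and
\[
\|\Lambda_g(b)\|_{1,\infty}\lesssim2^n\|b\|_{L_\infty}.
\]
Moreover, the conclusion of Proposition \ref{prop:local} holds with $q=1$.
\end{proposition}

\begin{proof}
By the homogeneity of $\phi$, the operator $\Lambda_g(b)$ is unitarily equivalent to $2^n\Lambda_g(b(2^n\cdot))$. So for the estimate we may assume $n=0$ and $\|b\|_{L_\infty}\leq1$. Fix an even $\chi\in C_c^\infty$ equal to $1$ on $[-1,1]$. Then $M_bU_g=M_\chi M_bU_gM_\chi$.

By \eqref{betabound},
\[
\|A_g^{jk}(b)\|_1\lesssim2^{-(j\vee k)}\|M_\chi\Pi_j\|_2\|M_\chi\Pi_k\|_2.
\]
For $k<0\leq j$ this is $\lesssim2^{-j/2}2^{k(\frac12+\kappa)}$. For $k\leq j<0$ it is $\lesssim2^{2\kappa j}2^{-(j-k)(\fr1+\kappa)}$. Since $\kappa>0$, the terms with $j\wedge k<0$ are summable in $\cL_1$.

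Now let $j,k\geq0$. Expand the function \eqref{beta} in a Fourier series on the rectangle $|\xi|<2^j\pi$, $|\zeta|<2^k\pi$. By \eqref{phibound}, its coefficients have $\ell_{1/2}$ quasi-norm $\lesssim2^{-(j\vee k)}$. The functional $\|\cdot\|_{1/2}^{1/2}$ is subadditive. So Lemma \ref{lem:line} and H\"older's inequality give
\begin{equation}\label{half}
\|A_g^{jk}(b)\|_{1/2}\lesssim2^{-(j\vee k)}\|M_\chi\Pi_j\|_1\|M_\chi\Pi_k\|_1\lesssim2^{j\wedge k}.
\end{equation}
Thus $N(\tau,A_g^{jk}(b))\lesssim\tau^{-1/2}2^{(j\wedge k)/2}$. Since $\|A_g^{jk}(b)\|_\infty\lesssim2^{-(j\vee k)}$, this number is zero unless $2^{j\vee k}\lesssim1/\tau$. The sum along a diagonal therefore has counting function $\lesssim2^{-|j-k|/2}/\tau$. Ky Fan's inequality, with thresholds proportional to $2^{-|j-k|/4}\tau$, proves the estimate.

For the last assertion, consider the operators $Y^{jk}$, $j,k\geq0$, from the proof of Proposition \ref{prop:local}. The proof of \eqref{Yinf} is unchanged. Moreover $\|Y^{jk}\|_{1/2}\lesssim2^{j\wedge k}$, by \eqref{half} and by Lemma \ref{lem:line} for $P=D$. Hence
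\[
\|Y^{jk}\|_1\leq\|Y^{jk}\|_{1/2}^{1/2}\|Y^{jk}\|_\infty^{1/2}\lesssim2^{-(j\vee k)/2},
\]
which is summable over $j,k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
By Proposition \ref{prop:line}, the identity \eqref{mainrep} holds. The first part of the proof of Lemma \ref{lem:system} gives \eqref{system}, with $q=1$, for families in $C_c^\infty(\R\setminus\{0\})$.

If $b\in C_c^\infty(\R)$, cut it off smoothly in $[-2^n,2^n]$ and let $n\to-\infty$. The error tends to zero in $L_1$, and by Proposition \ref{prop:line} its image under $\Lambda_g$ tends to zero in $\cL_{1,\infty}$. So Lemma \ref{lem:approx} extends \eqref{system} to families in $C_c^\infty(\R)$. Thus \eqref{weyl} holds for $f\in C_c^\infty(\R)$.

Here $m'=0$, so the bracket is an off-diagonal $2\times2$ matrix. For $\xi=\pm1$, both of its off-diagonal entries have modulus $\kappa|f(x)-f(-x)|/|x|$. The limit is therefore
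\[
\frac1{2\pi}\cdot2\cdot2\kappa\int_0^\infty\frac{|f(x)-f(-x)|}x\,dx=\frac\kappa\pi\int_\R\frac{|f(x)-f(-x)|}{|x|}\,dx.\qedhere
\]
\end{proof}

\appendix

\section{A heat kernel bound uniform in the multiplicity}

For fixed $\kappa$, the following bound is a consequence of the Gaussian estimates in \cite{ADH}. To make it uniform in $\kappa$, we adapt the Bakry--\'Emery gradient estimate and Wang's dimension-free Harnack inequality \cite{Wang,BGL}.

\begin{theorem}\label{thm:heat}
For all $x\in\R^d$ and $t>0$, we have $w(x)\Gamma_t(x,x)\leq C_Gt^{-d/2}$.
\end{theorem}

\begin{proof}
Write $S_t=e^{tL}$. Let $u\in\cS$ be real and invariant, and put $v_s=S_{t-s}u$ for $0\leq s\leq t$. All functions to which $L$ is applied below are invariant Schwartz functions, so \eqref{generator} is available.

The function $\log w$ is concave on each chamber. So on $\Omega$, Bochner's identity gives
\[
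\tfrac12(L+\partial_s)|\nabla v_s|^2=|\nabla^2v_s|^2-(\nabla^2\log w)\nabla v_s\cdot\nabla v_s\geq|\nabla^2v_s|^2.
\]
For $\eta>0$, put $\Phi_s=(|\nabla v_s|^2+\eta^2)^{1/2}$. Then $\Phi_s-\eta\in\cS$, and
\[
(L+\partial_s)(\Phi_s-\eta)\geq\frac{|\nabla^2v_s|^2}{\Phi_s}-\frac{|(\nabla^2v_s)\nabla v_s|^2}{\Phi_s^3}\geq0.
\]
Since $S_s$ preserves positivity, $s\mapsto S_s(\Phi_s-\eta)$ is increasing. Compare $s=0$ with $s=t$ and let $\eta\to0$. We obtain
\begin{equation}\label{gradient}
|\nabla S_tu|\leq S_t|\nabla u|.
\end{equation}

Let $|x-y|\leq\sqrt t$. Put $x_s=x+\frac st(y-x)$ and $\Psi(s)=S_s(v_s^2)(x_s)$. Applying \eqref{gradient} to $v_s^2$, we find
\[
\Psi'(s)\geq S_s\big(2|\nabla v_s|^2-2t^{-1/2}|v_s||\nabla v_s|\big)(x_s)\geq-\frac{\Psi(s)}{2t}.
\]
Hence $(S_tu(x))^2\leq e^{1/2}S_t(u^2)(y)$. Integrating over $y\in B(x,\sqrt t)$ against $w$ gives
\[
(S_tu(x))^2\int_{B(x,\sqrt t)}w\,dy\leq e^{1/2}\|u\|_H^2.
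\]

Now take $u=\sum_g\Gamma_t(gx,\cdot)$, and put $\Xi=\sum_g\Gamma_{2t}(gx,x)$. Then $S_tu(x)=\Xi$ and $\|u\|_H^2=|G|\,\Xi$. Therefore
\[
\Gamma_{2t}(x,x)\leq\Xi\leq e^{1/2}|G|\Big(\int_{B(x,\sqrt t)}w\,dy\Big)^{-1}.
\]
If $x$ and $z$ lie in the same closed chamber, then $w(x+z)\geq w(x)$. The last integral is thus at least $w(x)|B(0,\sqrt t)|/|G|$, and the theorem follows.
\end{proof}

\end{document}
```

Erratum: in the proof of Proposition 7.2, the bound for $k\le j<0$ contains the typo `\fr1`; it should read $2^{2\kappa j}\,2^{-(j-k)(\frac12+\kappa)}$.
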